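\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=.95in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=\textnormal{(\alph*)}}

\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\B}[1]{\mathsf{B}_{#1}}
\newcommand{\Lten}{\otimes^{\mathbf{L}}}
\newcommand{\term}[1]{\textbf{\textsf{#1}}}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\Po}{P}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\chr}{char}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Open Problem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
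\numberwithin{equation}{section}

\title[Nonlinear syzygies over graded M\"obius algebras]{Nonlinear Syzygies over Graded M\"obius Algebras\\ of Regular and Supersolvable Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
LaClair, Mastroeni, McCullough, and Peeva proved that the graded M\"obius algebra of a graph is Koszul exactly when the graph is strongly chordal. We extend their theorem to all regular matroids, and for each such matroid we find the exact step at which the resolution of the ground field stops being linear. The main tool is a sharp bound on the degrees of syzygies for arbitrary supersolvable matroids. We also show that Koszulness of a graded M\"obius algebra can depend on the characteristic, and we settle both numbered open problems of their paper.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\kk$ be a field and $S$ a standard graded $\kk$-algebra. Write $\beta_{i,j}(S)=\dim_\kk\Tor_i^S(\kk,\kk)_j$, and let
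\[
\lambda(S)=\inf\{\,i \mid \beta_{i,j}(S)\neq 0 \text{ for some } j\neq i\,\}
\]
be the first nonlinear step in the minimal free resolution of $\kk$. One always has $\lambda(S)\geq 2$. The algebra is quadratic if and only if $\lambda(S)\geq 3$, and it is \term{Koszul} if $\lambda(S)=\infty$. Examples of Roos \cite{Roos} show that $\lambda(S)$ can be finite and arbitrarily large.

We study this invariant for the \term{graded M\"obius algebra} $\B{M}$ of a simple matroid $M$. This algebra has a basis element $y_F$ of degree $\rk F$ for each flat $F$. The product $y_Fy_{F'}$ equals $y_{F\vee F'}$ when $\rk(F\vee F')=\rk F+\rk F'$, and is zero otherwise. It is a basic ingredient in the proofs of the Dowling--Wilson conjecture \cite{HW,BHMPW}.

The closest earlier result is due to LaClair, Mastroeni, McCullough, and Peeva \cite[Theorem A]{LMMP}. For the cycle matroid of a graph $G$, they showed that Koszulness, the existence of a quadratic Gr\"obner basis, and an ordering condition called strong T-chordality are each equivalent to $G$ being strongly chordal. Among chordal graphs, the obstructions are the induced $n$-trampolines. On the basis of computations for $n\leq 6$, they asked whether the first nonlinear Betti number for the $n$-trampoline is always $\beta_{n+1,2n-1}=1$ \cite[Open Problem 6.1]{LMMP}. They also asked whether strongly T-chordal matroids are supersolvable \cite[Open Problem 5.5]{LMMP}. More recently, Fouli et al.\ \cite{Fouli} computed the Betti numbers of $\B{M}$ over the polynomial ring for uniform matroids. Le, Lowen, and McCullough \cite{LLM} proved that generalized parallel connections preserve Koszulness of Orlik--Solomon algebras, and noted that this fails for graded M\"obius algebras.

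Our main theorem enlarges the class of matroids in \cite[Theorem A]{LMMP} and determines $\lambda(\B{M})$ throughout that class. A binary matroid is \term{chordal} if none of its flats is a circuit with four or more elements.

\begin{mainthm}\label{A}
Let $M$ be a simple binary matroid with no Fano restriction, for example a simple regular matroid. Over any field, exactly one of the following holds.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $M$ is not chordal, and $\lambda(\B{M})=2$.
\item $M$ is chordal but not graphic, and $\lambda(\B{M})=3$.
\item $M$ is the cycle matroid of a chordal graph $G$ whose smallest induced trampoline is an $n$-trampoline, and $\lambda(\B{M})=n+1$. The only nonlinear Betti number at this step is $\beta_{n+1,2n-1}(\B{M})$, and it equals the number of induced $n$-trampolines in $G$.
\item $M$ is the cycle matroid of a strongly chordal graph, and $\lambda(\B{M})=\infty$.
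\end{enumerate}
Moreover, the following are equivalent:
\begin{enumerate}
\item $M$ is strongly T-chordal.
\item $\B{M}$ has a quadratic Gr\"obner basis.
\item $\B{M}$ is Koszul.
\item $\lambda(\B{M})>(\rk M+3)/2$.
\item $M$ is the cycle matroid of a strongly chordal graph.
\end{enumerate}
\end{mainthm}

Taking $G$ to be a trampoline answers all three parts of \cite[Open Problem 6.1]{LMMP} affirmatively. The vanishing statements in (3) come from a bound that needs no representability hypothesis.

\begin{mainthm}\label{B}
If $M$ is a simple supersolvable matroid, then $\beta_{i,j}(\B{M})=0$ for all $j>\max(i,2i-3)$.
\end{mainthm}

By Theorem~\ref{A}, trampolines attain this bound for every $i\geq4$. We do not characterize the Koszul property for all matroids. Our last theorem shows that any such characterization must involve the field, and that the Fano hypothesis is needed for (c) $\Rightarrow$ (a) above.

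\begin{mainthm}\label{C}\leavevmode
\begin{enumerate}
\item For each prime $p$, there is a supersolvable matroid $M$ of rank five such that $\B{M}$ is Koszul if and only if $\chr\kk\neq p$.
\item There is a binary matroid that is not strongly T-chordal and whose graded M\"obius algebra is Koszul over every field.
\item There is a strongly T-chordal matroid that is not supersolvable.
\end{enumerate}
\end{mainthm}

Part (c) answers \cite[Open Problem 5.5]{LMMP} negatively. A nonbinary matroid that has a Koszul algebra without being strongly T-chordal appears in \cite[Example 5.6]{LMMP}.

Section~\ref{background} collects the results that we quote. Theorem~\ref{B} is proved in Section~\ref{supersolvable}. Section~\ref{gluing} treats a family of rank five matroids that includes the $3$-trampoline and the examples for Theorem~\ref{C}(a). Theorem~\ref{A} is proved in Sections~\ref{graphs} and~\ref{binary}. The remaining examples and some questions are in Section~\ref{examples}.

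\section{Background}\label{background}

\subsection{Matroids and Graphs}

We follow \cite{Oxley} for matroid terminology. Throughout, $M$ is a simple matroid on a set $E$, and $\si$ denotes simplification. For a flat $X$, the ideal $y_X\B{M}$ has basis $\{y_F\mid F\supseteq X\}$.

A hyperplane $H$ is \term{modular} if it meets every line. In that case $\rk(F\cap H)=\rk F-1$ for every flat $F\not\subseteq H$. A matroid is \term{supersolvable} if it has rank zero or has a modular hyperplane $H$ with $M|H$ supersolvable. This property passes to flats, and it holds for cycle matroids of chordal graphs \cite{Stanley}.

For $n\geq3$, the \term{$n$-trampoline} $T_n$ consists of a complete graph on $v_1,\dots,v_n$ and further vertices $w_1,\dots,w_n$, where the neighbors of $w_i$ are $v_i$ and $v_{i+1}$, with indices modulo $n$. By Farber's theorem \cite{Farber}, a graph is \term{strongly chordal} if and only if it is chordal and has no induced trampoline.

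A matroid is \term{strongly T-chordal} if $E$ has a total order $\prec$ with the following property: whenever $C$ is a circuit with $|C|\geq4$ and $i\in C\setminus\min C$, there is a circuit $\{u,v,w\}$ with $u,v\in C\setminus i$ and $w\succ\min(u,v)$.

\begin{thm}[{\cite[3.5, 3.9, 4.5, 5.3]{LMMP}}]\label{known}
Let $M$ be a simple matroid.
\begin{enumerate}
\item Suppose each circuit with at least four elements has the form $(C_1\cup C_2)\setminus e$ for circuits $C_1,C_2$ with $C_1\cap C_2=\{e\}$. Then $\B{M}$ is quadratic.
\item The defining ideal of $\B{M}$ in $\kk[y_e\mid e\in E]$ has a quadratic Gr\"obner basis if and only if $M$ is strongly T-chordal. In that case $\B{M}$ is Koszul.
\item The cycle matroid of a strongly chordal graph is strongly T-chordal.
\item For $e\in E$, we have $\B{M}/(0:y_e)\cong\B{\si(M/e)}$.
\end{enumerate}
\end{thm}

\subsection{Free Resolutions}

All algebras below are commutative, connected graded, and finite-dimensional. Complexes are graded and have finitely generated homology modules that vanish in negative homological degrees. For a module or complex $Y$ over $S$, put
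\[
\beta^S_{i,j}(Y)=\dim_\kk\Tor^S_i(Y,\kk)_j,\qquad \Po^S_Y=\sum_{i,j}\beta^S_{i,j}(Y)s^jt^i,\qquad \Po^S=\Po^S_\kk .
\]
Inequalities between series are coefficientwise. A term $s^jt^i$ is \term{linear} if $i=j$.

The normalized bar complex computing $\Tor^{\B{M}}(\kk,\kk)$ has a basis of symbols $[F_1|\cdots|F_i]$, where the $F_k$ are nonempty flats. Its differential preserves both $j=\sum\rk F_k$ and $F=\bigvee F_k$. The summand belonging to $F$ depends only on $M|F$, and we let $b_{i,j}(M|F)$ be the dimension of its $i$th homology in degree $j$. Thus
\begin{equation}\label{flats}
\beta_{i,j}(\B{M})=\sum_{F}b_{i,j}(M|F),\qquad\text{and}\qquad b_{i,j}(M|F)=0\ \text{ if } j<\rk F.
\end{equation}
In particular, $\beta_{i,j}(\B{M|F})\leq\beta_{i,j}(\B{M})$ for every flat $F$.

We use two classical results, both of which respect any additional grading. A surjection $S\to R$ is \term{large} if $\Tor^S(\kk,\kk)\to\Tor^R(\kk,\kk)$ is onto. By Levin \cite[Theorem 1.1]{Levin}, this is equivalent to the injectivity of $\Tor^S(R,\kk)\to\Tor^S(\kk,\kk)$, and it implies
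\begin{equation}\label{large}
\Po^S=\Po^S_R\,\Po^R .
\end{equation}
Algebra retractions are large; in that case \eqref{large} is due to Herzog \cite{Herzog}. So a retract of a Koszul algebra has a linear resolution over it. Next, Gulliksen \cite[Theorem 2]{Gulliksen} showed that a trivial extension satisfies
\begin{equation}\label{trivial}
\Po^{R\ltimes N}=\frac{\Po^R}{1-t\Po^R_N}.
\end{equation}
When $N^2\neq0$, there is still a standard inequality, whose proof we recall.

\begin{lemma}\label{inequality}
Let $S=R\oplus N$, where $R$ is a subalgebra and $N$ is an ideal. Every complex $Y$ of $S$-modules satisfies $\Po^S_Y\leq\Po^R_Y/(1-t\Po^R_N)$.
\end{lemma}

\begin{proof}
Complete the multiplication map to an exact triangle $Y'\to S\Lten_RY\to Y$ over $S$. Then $\Po^S_Y\leq\Po^R_Y+t\Po^S_{Y'}$. Over $R$ the triangle splits and $Y'\simeq N\Lten_RY$, so $\Po^R_{Y'}=\Po^R_N\Po^R_Y$. Now apply the same argument to $Y'$ and iterate.
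\end{proof}

\section{Supersolvable Matroids}\label{supersolvable}

\noindent In this section, $H$ is a modular hyperplane of $M$. Set $A=E\setminus H$, $S=\B{M}$, and $R=\B{M|H}$. Then $S=R\oplus N$, where $N$ is the ideal spanned by the $y_F$ with $F\not\subseteq H$.

Let $X\not\subseteq H$ be a flat, and choose $a\in X\cap A$. The map $F\mapsto F\cap H$ is a bijection from the flats containing $X$ to the flats between $X\cap H$ and $H$, with inverse $F'\mapsto F'\vee a$. Hence multiplication by $y_a$ is an isomorphism of $R$-modules
\begin{equation}\label{shift}
(y_{X\cap H}R)(-1)\xrightarrow{\ \cong\ }y_XS .
\end{equation}

\begin{lemma}\label{nbc}
Let $X\subseteq H$ be a flat, put $N_X=y_XS\cap N$, and fix a total order on $A$. There is an exact sequence of $R$-modules
\[
\cdots\to C_2\to C_1\to C_0\to N_X\to0,\qquad C_p=\bigoplus_\sigma y_{\cl(X\cup\sigma)}S,
\]
where $\sigma$ runs over the $(p+1)$-subsets of $A$ that contain no broken circuit of $(M/X)|A$. Each summand of $C_p$ is isomorphic to $(y_{X'}R)(-1)$ for a flat $X'\subseteq H$ of rank $\rk X+p$.
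\end{lemma}

\begin{proof}
The maps are alternating sums of inclusions, as in a simplicial chain complex. As a complex of vector spaces, the sequence splits according to the basis elements $y_F$, where $F\supseteq X$ and $F\not\subseteq H$. The set $F\cap A$ is a nonempty flat of the loopless matroid $(M/X)|A$. The summand for $F$ is the augmented chain complex of the broken circuit complex of this flat. That complex is a cone with apex $\min(F\cap A)$ (see \cite{Bjorner}), so the summand is exact. The last claim follows from \eqref{shift}, since $\sigma$ is independent in $M/X$.
\end{proof}

To make the induction work, we prove Theorem~\ref{B} together with a bound for the ideals $y_X\B{M}$. Put
\[
\varphi(i)=\max(i,2i-3),\qquad\psi(i)=\max(0,2i-1).
\]
Both functions are superadditive on the nonnegative integers, and $\varphi\leq\psi$.

\begin{thm}\label{bound}
Let $M$ be supersolvable and $S=\B{M}$.
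\begin{enumerate}
\item $\beta_{i,j}(S)=0$ for $j>\varphi(i)$.
\item $\beta^S_{i,j}(y_XS)=0$ for every flat $X$ and all $j>\rk X+\psi(i)$.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on the rank, the case of rank zero being trivial. Choose a modular hyperplane $H$ with $M|H$ supersolvable.

Let $X\subseteq H$ be a flat. By Lemma~\ref{nbc}, the cokernel of $\Tor^R_i(C_0,\kk)\to\Tor^R_i(N_X,\kk)$ can be nonzero only in degrees where $\Tor^R_{i-p}(C_p,\kk)$ is nonzero for some $1\leq p\leq i$. By (b) for $R$, such a degree is at most $1+\rk X+p+\psi(i-p)$. Therefore this cokernel lives in degrees at most
\begin{equation}\label{coker}
\rk X+2\quad\text{if } i=1,\qquad\qquad \rk X+2i-1\quad\text{if } i\geq2.
\end{equation}

(a) For $X=\emptyset$ we have $N_X=N$, and $C_0$ is free with generators in degree one. So \eqref{coker} shows that $\Tor^R_i(N,\kk)$ lives in degrees at most $\varphi(i+1)$ for all $i\geq0$. By superadditivity,
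\begin{equation}\label{fiber}
\text{every term $s^jt^i$ of $(1-t\Po^R_N)^{-1}$ has $j\leq\varphi(i)$.}
\end{equation}
Part (a) now follows from Lemma~\ref{inequality} and part (a) for $R$.

(b) If $X\not\subseteq H$, combine \eqref{shift}, part (b) for $R$, Lemma~\ref{inequality}, and \eqref{fiber}.

Suppose $X\subseteq H$, and put $I=y_XR$, so that $y_XS=I\oplus N_X$ over $R$. Let $Y$ be the cone of the natural map $S\Lten_RI\to y_XS$. Then
\[
\Po^S_{y_XS}\leq\Po^R_I+\Po^S_Y\leq\Po^R_I+\frac{\Po^R_Y}{1-t\Po^R_N}.
\]
By induction and \eqref{fiber}, it suffices to show that $\Tor_i^R(Y,\kk)$ lives in degrees at most $\rk X+\psi(i)$.

Over $R$, the complex $Y$ is the cone of $N\Lten_RI\to N_X$. By \eqref{shift}, the summand of $C_0$ indexed by $a$ is a copy of $I(-1)$, mapped to $N_X$ by multiplication by $y_a$. Tensoring the maps $R(-1)\to N$, $1\mapsto y_a$, with $I$ therefore factors $C_0\to N_X$ through $N\Lten_RI$.

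First let $i\geq2$, and consider the exact sequence
\[
\Tor^R_i(N\Lten_RI,\kk)\to\Tor^R_i(N_X,\kk)\to\Tor^R_i(Y,\kk)\to\bigoplus_{u+v=i-1}\Tor^R_u(N,\kk)\otimes_\kk\Tor^R_v(I,\kk).
\]
By the factorization and \eqref{coker}, the cokernel of the first map lives in degrees at most $\rk X+2i-1$. The last term lives in degrees at most $(2u+1)+(\rk X+2v)=\rk X+2i-1$. This is the required bound.

It remains to treat $i\leq1$. The multiplication map $\mu\colon N\otimes_RI\to N_X$ is onto, so $\Tor_0^R(Y,\kk)=0$ and $\Tor^R_1(Y,\kk)=(\ker\mu)\otimes_R\kk$. Consider the summand of $C_1$ indexed by $\{a,a'\}$, and let $h$ be the point where the line through $a$ and $a'$ meets $H$. Then $y_hy_a=y_ay_{a'}=y_hy_{a'}$. Under $C_1\to C_0\to N\otimes_RI$, the generator $y_Xy_ay_{a'}$ of this summand goes, up to sign, to
\[
y_a\otimes y_hy_X-y_{a'}\otimes y_hy_X=(y_hy_a-y_hy_{a'})\otimes y_X=0 .
\]
So $C_0\to N\otimes_RI$ induces a section of $\mu$. Hence $\ker\mu$ is a direct summand of $N\otimes_RI$, and is generated in degree $\rk X+1=\rk X+\psi(1)$.
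\end{proof}

\section{Gluing Along Points and Lines}\label{gluing}

\subsection{Attaching a Triangle}

For $g\in E$, let $M^+$ be the parallel connection of $M$ with a three-point line $\{g,b,c\}$. Its flats are the flats $F$ of $M$, the sets $F\cup b$ and $F\cup c$ for $g\notin F$, and the sets $F\cup\{b,c\}$ for $g\in F$. The next lemma is \cite[Lemma 5.4]{LMMP} when $M^+$ is a trampoline. The argument given there works in general, as we now check.

\begin{lemma}\label{ear}
Let $Q=\B{M}$ and $\overline Q=Q/(0:y_g)$. Then
\[
\Po^{\B{M^+}}=\frac{\Po^Q}{1-2st-s^2t^2\Po^Q_{\overline Q}} .
\]
\end{lemma}

\begin{proof}
Let $S=\B{M^+}$, with maximal ideal $\mathfrak m$. Since $E$ is a modular hyperplane of $M^+$, \eqref{shift} shows that $Q\to S/(0:y_b)$ is an isomorphism. So $S\to S/(0:y_b)$ is large. Let $\mathfrak m\to\kk(-1)$ extract the coefficient of $y_b$. The composite $y_bS\to\mathfrak m\to\kk(-1)$ is a shift of $S/(0:y_b)\to\kk$, so it is injective on $\Tor^S(-,\kk)$. The same then holds for $y_bS\to\mathfrak m$, which means that $S\to S/(y_b)$ is large.

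The list of flats gives $S/(y_b)\cong Q\ltimes(Q/(y_g))(-1)$. By \eqref{large} and \eqref{trivial},
\[
\Po^S=\Big(1+st\,\frac{\Po^S}{\Po^Q}\Big)\frac{\Po^Q}{1-st\Po^Q_{Q/(y_g)}} .
\]
Solve for $\Po^S$ and substitute $\Po^Q_{Q/(y_g)}=1+st\Po^Q_{\overline Q}$.
\end{proof}

\subsection{Two Planes with a Common Line}

Let $M_1$ and $M_2$ be simple matroids of rank three on $\ell\sqcup A$ and $\ell\sqcup A'$, where $\ell$ is a modular line of both. Fix $g\in\ell$, and assume that in both matroids every line through $g$ other than $\ell$ has two points. Let $M$ be their generalized parallel connection along $\ell$: a subset of $\ell\sqcup A\sqcup A'$ is a flat when its intersections with $M_1$ and $M_2$ are flats. The chain $\{g\}\subset\ell\subset\ell\cup A\subset E$ shows that $M$ is supersolvable of rank four. So $M^+$ is supersolvable of rank five.

Let $U$ be the span of the $y_a$ with $a\in A$. For $h\in\ell\setminus g$, let $K_h\subseteq U$ be spanned by the differences $y_a-y_{a'}$ with $a,a',h$ collinear. Since $\ell$ is modular, $V=\sum_hK_h$ consists of all elements of $U$ with coefficient sum zero. Define $U'$, $K_h'$, and $V'$ from $A'$ in the same way, and set
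\[
\Omega=(V\otimes V')\Big/\sum_{h}K_h\otimes K'_h .
\]

\begin{prop}\label{book}
With $Q=\B{M}$ and $\overline Q=Q/(0:y_g)$, we have $\beta^Q_{2,3}(\overline Q)=\dim_\kk\Omega$. The algebra $\B{M^+}$ is Koszul if and only if $\Omega=0$.
\end{prop}

\begin{proof}
\textsc{Step 1: A second description of $\Omega$.} Let $Z$ be the space of families $(z_h)_{h\in\ell\setminus g}$ with $z_h\in K_h\otimes U'+U\otimes K'_h$ and $\sum z_h=0$. Let $Z_1\subseteq Z$ consist of the families with all $z_h\in K_h\otimes U'$, and $Z_2\subseteq Z$ of those with all $z_h\in U\otimes K_h'$.

Given $(z_h)\in Z$, write $z_h=u_h+u'_h$ with $u_h\in K_h\otimes U'$ and $u_h'\in U\otimes K_h'$. Each $u_h$ is unique modulo $K_h\otimes K_h'$, and $\sum u_h=-\sum u'_h$ lies in $V\otimes V'$. This defines a map $Z\to\Omega$. It is onto because $V\otimes V'$ lies in both $\sum K_h\otimes U'$ and $\sum U\otimes K'_h$. A family is in the kernel exactly when the $u_h$ can be chosen with sum zero. Hence $Z/(Z_1+Z_2)\cong\Omega$.

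\smallskip
\textsc{Step 2: If $\Omega=0$, then $\kk$ and $\overline Q$ have linear resolutions over $Q$.} Partition $E$ into the blocks $E_1=\{g\}$, $E_2=\ell\setminus g$, $E_3=A$, and $E_4=A'$. For a flat $F$, let $J(F)=\{m\mid F\cap E_m\neq\emptyset\}$; then $|J(F)|=\rk F$. Each $X_m=E_1\cup\dots\cup E_m$ is a flat. If $y_Fy_{F'}\neq0$, then
\[
\rk\big((F\vee F')\cap X_m\big)\geq\rk(F\cap X_m)+\rk(F'\cap X_m),
\]
with equality for all $m$ exactly when $J(F)\cap J(F')=\emptyset$. Also, disjointness of $J(F)$ and $J(F')$ forces $y_Fy_{F'}\neq 0$.

Filter $Q$ by giving $y_F$ the weight $\sum_m\rk(F\cap X_m)$. In the associated graded algebra $D$, the product $y_Fy_{F'}$ is $y_{F\vee F'}$ if $J(F)\cap J(F')=\emptyset$, and is zero otherwise. We have $D=D'\ltimes y_gD'$, where $D'$ is spanned by the $y_F$ with $g\notin F$. Filtering the bar complexes gives
\begin{equation}\label{semi}
\Po^Q\leq\Po^D\qquad\text{and}\qquad\Po^Q_{Q/(y_g)}\leq\Po^D_{D'} .
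\end{equation}

A flat meeting $\ell$ in $\emptyset$ or $\{g\}$ has at most one point in each of $A$ and $A'$. A flat meeting $\ell$ in a point $h\neq g$ consists of $h$ and at most one line through $h$ from each plane. A flat containing $\ell$ is a union of blocks. It follows that $D'$ is the quadratic algebra whose relations are the spaces $y_hK_h$ and $y_hK'_h$ and all products of two variables from one block, squares included. It also follows that $y_gD'\cong(D'/(W))(-1)$, where $W$ is the span of the $y_h-y_{h'}$ with $h,h'\in\ell\setminus g$.

Give $y_F$ the multidegree $\prod_{m\in J(F)}x_m$, and write Poincar\'e series in $x_1,\dots,x_4,t$. For each $m$, the algebra $D$ is the trivial extension of its part of degree zero in $x_m$ by its part of degree one. By \eqref{trivial}, the series $1/\Po^D$ has degree at most one in each $x_m$. (This is analogous to Backelin's theorem for monomial rings \cite{Backelin}.) On the other hand,
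\[
\frac1{\Po^D}=\frac{1-tx_1\Po^{D'}_{D'/(W)}}{\Po^{D'}} .
\]
So $1/\Po^D$ is determined by the Betti numbers of $\kk$ and $D'/(W)$ over $D'$ in multidegrees dividing $x_2x_3x_4$.

Since $D'$ is quadratic and $W$ consists of linear forms, the only possible nonlinear contribution is $\Tor_2^{D'}(D'/(W),\kk)$ in multidegree $x_2x_3x_4$. The syzygies of $W$ in this multidegree are the elements $\sum y_h\otimes z_h$ with $(z_h)\in Z$. Those generated by linear syzygies form $Z_1+Z_2$. By Step 1, this Tor group is $\Omega=0$. Thus $1/\Po^D$ is a polynomial in $tx_1,\dots,tx_4$, and $D$ is Koszul. Its retract $D'$ has a linear resolution over it. The claim follows from \eqref{semi}, since $\Po^Q_{Q/(y_g)}=1+st\Po^Q_{\overline Q}$.

\smallskip
\textsc{Step 3: The Betti number.} By Theorem~\ref{bound}(b) with $i=1$, the ideal $(0:_Qy_g)$ is generated by its linear forms, which are $\kk y_g\oplus W$. So $\Tor^Q_2(\overline Q,\kk)_3$ is the space of syzygies of these forms with coefficients in $Q_2$, modulo multiples of linear syzygies.

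Call $J(F)\cap\{3,4\}$ the type of $y_F$. Since $\ell\cup A$ and $\ell\cup A'$ are flats, the type of a nonzero product is the union of the types of its factors. Hence the Tor group splits by the type of the coefficients.

In type $\{3,4\}$ the coefficients lie in $U\otimes U'\subseteq Q_2$. For distinct $e\in\ell$, the spaces $y_e(U\otimes U')$ involve disjoint sets of flats. On $U\otimes U'$, multiplication by $y_g$ is injective, and multiplication by $y_h$ has kernel $K_h\otimes U'+U\otimes K'_h$. So the syzygies of this type form $Z$. In the same way, the linear syzygies of type $\{3\}$ are the families $(u_h)$ with $u_h\in K_h$ and $\sum u_h=0$, and symmetrically for type $\{4\}$. Their multiples of type $\{3,4\}$ form $Z_1+Z_2$. This type therefore contributes $\Omega$.

The contributions of types $\emptyset$ and $\{3\}$ are computed inside $\B{M_1}$, so they do not change if $A'$ is replaced by a single point. After that replacement $V'=0$ and $\Omega=0$, so these contributions vanish by Step 2. Type $\{4\}$ is symmetric. This proves the formula for $\beta^Q_{2,3}(\overline Q)$. The Koszul criterion follows from this formula, Step 2, and Lemma~\ref{ear}.
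\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(a)]
Inside $PG(2,p^2)$, take the points of $PG(2,p)$ together with one further point $g$ on the line at infinity. Let $M_1$ and $M_2$ be two copies of this matroid, with $\ell$ the line at infinity. A line through two points of $A=\FF_p^2$ meets $\ell$ in a point of $PG(2,p)$, so the hypotheses above hold. The points $h\in\ell\setminus g$ correspond to the $p+1$ one-dimensional subspaces of $\FF_p^2$, and $K_h'=K_h$.

Suppose $\chr\kk=p$. The linear map $\theta\colon V\to\kk^2$ with $\theta(y_a-y_{a'})=a-a'$ is onto, and each $\theta(K_h)$ has dimension one. So $v\otimes v'\mapsto\det(\theta v,\theta v')$ induces a nonzero functional on $\Omega$.

Suppose $\chr\kk\neq p$. Extending $\kk$ does not change $\dim\Omega$, so assume that $\kk$ contains the $p$th roots of unity. Then $V$ has the basis $f_\chi=\sum_a\chi(a)y_a$, indexed by the nontrivial characters $\chi$ of $\FF_p^2$. The subspace $K_h$ is spanned by the $f_\chi$ with $\chi$ nontrivial on $h$. Each nontrivial character is trivial on exactly one $h$. Since $p+1\geq3$, every $f_\chi\otimes f_{\chi'}$ lies in some $K_h\otimes K_h$, so $\Omega=0$.

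By Proposition~\ref{book}, $M^+$ has the required property.
\end{proof}

For $p=2$, this matroid has $14$ elements and is built from two Fano planes and a triangle.

\section{The First Nonlinear Step for Chordal Graphs}\label{graphs}

\noindent We write $\B{G}$ for $\B{M(G)}$. A flat of $M(G)$ is the edge set of a disjoint union of connected induced subgraphs of $G$. Suppose $G$ is chordal. By Theorem~\ref{known}(b),(c), if $b_{i,j}(M(G)|F)\neq0$ for some $i\neq j$, then $F$ contains the edges of an induced trampoline of $G$.

The next proof uses the edge contraction from the proof of \cite[Theorem 5.2]{LMMP}, and follows a single Betti number through it.

\begin{prop}\label{trampoline}
For every $n\geq3$, we have $b_{n+1,2n-1}(M(T_n))=\beta_{n+1,2n-1}(\B{T_n})=1$.
\end{prop}

\begin{proof}
The graphs $T_n\setminus w_i$ are strongly chordal \cite[Section 5]{LMMP}. So an induced trampoline of $T_n$ contains every $w_i$. It has minimum degree two, so it is all of $T_n$. Thus the proper flats of $M(T_n)$ contribute no nonlinear terms to \eqref{flats}. This gives the first equality. Since $M(T_n)$ has rank $2n-1$, it also gives
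\begin{equation}\label{low}
\beta_{i,j}(\B{T_n})=0\qquad\text{for } i\neq j \text{ and } j<2n-1 .
\end{equation}

Let $M=M(T_n\setminus w_n)$ and $g=v_1v_n$, so that $M^+=M(T_n)$. The algebra $Q=\B{M}$ is Koszul. Put $\overline Q=Q/(0:y_g)$ and $d=2n-3$. By Lemma~\ref{ear} and \eqref{low}, the series $\Po^Q_{\overline Q}$ has no nonlinear term of degree less than $d$ in $s$. Comparing nonlinear terms of degree $d+2$ in the same lemma gives
\[
\beta_{n+1,2n-1}(\B{T_n})=\beta^Q_{n-1,d}(\overline Q).
\]

If $n=3$, then Proposition~\ref{book} applies with $\ell=\{g,h,h'\}$ the central triangle and $|A|=|A'|=2$. Here $V=K_h$ and $V'=K'_{h'}$ have dimension one, while $K_{h'}=K'_h=0$. So $\beta^Q_{2,3}(\overline Q)=1$.

Let $n\geq4$. Contracting $g$ and simplifying turns $T_n\setminus w_n$ into $T_{n-1}$, so $\overline Q\cong\B{T_{n-1}}$ by Theorem~\ref{known}(d). Consider internal degree $d$ of the change of rings spectral sequence
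\[
E^2_{p,q}=\Tor^{\overline Q}_p(\kk,\kk)\otimes_\kk\Tor^Q_q(\overline Q,\kk)\ \Longrightarrow\ \Tor^Q_{p+q}(\kk,\kk).
\]
If $p,q>0$, then both tensor factors contribute in internal degrees less than $d$. There they are linear, by \eqref{low} for $T_{n-1}$ and by the statement about $\Po^Q_{\overline Q}$ above. So such a term vanishes unless $p+q=d$. The abutment also vanishes unless $p+q=d$, because $Q$ is Koszul. Since $n<d$, the differential $E^n_{n,0}\to E^n_{0,n-1}$ is the only one that can affect its source or target, and it must be an isomorphism. By induction,
\[
\beta^Q_{n-1,d}(\overline Q)=\beta_{n,2n-3}(\B{T_{n-1}})=1. \qedhere
\]
\end{proof}

\begin{thm}\label{count}
Let $n\geq3$, and let $G$ be a chordal graph with no induced $m$-trampoline for $m<n$. If $i\leq n+1$ and $j\neq i$, then $\beta_{i,j}(\B{G})=0$ unless $(i,j)=(n+1,2n-1)$. Moreover, $\beta_{n+1,2n-1}(\B{G})$ is the number of induced $n$-trampolines in $G$.
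\end{thm}

\begin{proof}
Suppose $b_{i,j}(M(G)|F)\neq0$ with $i\leq n+1$ and $j\neq i$. Then $F$ contains the edges of an induced $m$-trampoline for some $m\geq n$. By \eqref{flats} and Theorem~\ref{B},
\[
2n-1\leq2m-1\leq\rk F\leq j\leq2i-3\leq2n-1 .
\]
So equality holds throughout. The edges of the trampoline form a flat of the same rank as $F$, so they are all of $F$. Conversely, each induced $n$-trampoline contributes $1$ to \eqref{flats} by Proposition~\ref{trampoline}.
\end{proof}

\section{Binary Matroids Without Fano Restrictions}\label{binary}

\subsection{A Structure Theorem}

Ziegler \cite{Ziegler} proved that a supersolvable binary matroid with no Fano restriction is graphic. Chordality is a weaker hypothesis \cite{CFK}, and we show that it admits only one obstruction.

\begin{thm}\label{structure}
A chordal binary matroid with no Fano restriction is either graphic or has a flat isomorphic to $M^*(K_{3,3})$.
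\end{thm}

We regard a simple binary matroid as a set $E$ of nonzero vectors over $\FF_2$. Then $\si(M/e)$ is the image of $E\setminus e$ modulo $e$. Each of its points has one or two lifts to $E$, and we call a point \term{doubled} if it has two. Chordality clearly passes to flats. It also passes to contractions, as shown by Douthitt and Oxley \cite{DO}; we include the short argument.

\begin{lemma}\label{contract}
If $M$ is binary and chordal, then so is $\si(M/e)$.
\end{lemma}

\begin{proof}
Otherwise, after restricting $M$ to a flat, $\si(M/e)$ is a circuit with at least four elements. Choose one lift of each point. The lifts sum to $0$ or $e$. If some choice sums to $0$, it spans a hyperplane missing $e$, so it is both a flat and a circuit. If no choice does, then no point is doubled and $E$ is a circuit. Both conclusions contradict chordality.
\end{proof}

\begin{lemma}\label{rankfour}
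A chordal binary matroid of rank at most four with no Fano restriction is graphic or isomorphic to $M^*(K_{3,3})$.
\end{lemma}

\begin{proof}
Let $E^c$ be the complement of $E$ in $PG(3,2)$. It meets every plane, so no linear functional is identically $1$ on it. Hence $E^c$ contains a circuit of odd size, necessarily three or five. The complement of a $5$-circuit consists of the ten sums of pairs of its elements, and is $M(K_5)$. So we may assume that $E^c$ contains a line $L$ and no $5$-circuit.

Let $P_1,P_2,P_3$ be the planes through $L$. Each $P_i\setminus L$ is a $4$-circuit, so by chordality it contains a point $z_i\in E^c$. For any such choice, $z_1+z_2+z_3\in L\cup\{0\}$. If this sum were a point of $L$, then $z_1,z_2,z_3$ and the other two points of $L$ would form a $5$-circuit. So the sum is always zero. Hence the $z_i$ are unique, and $E^c$ is the union of two disjoint lines.

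All pairs of disjoint lines are projectively equivalent, and the invertible $2\times2$ matrices over $\FF_2$ form one such pair. So $E$ is equivalent to the set of rank one matrices $u\otimes v$. These form a $3\times3$ grid whose row and column sums generate all linear relations. Viewing rows and columns as the vertex stars of $K_{3,3}$, we obtain $M^*(K_{3,3})$.
\end{proof}

\begin{lemma}\label{lift}
Let $M$ be binary and chordal. If $\si(M/e)$ has a flat isomorphic to $M^*(K_{3,3})$, then so does $M$.
\end{lemma}

\begin{proof}
After restricting to a flat, we may assume $\si(M/e)=M^*(K_{3,3})$. We first show that the doubled edges of $K_{3,3}$, if there are any, form a connected subgraph. Let $x$ and $x'$ be disjoint doubled edges, and let $z$ be an edge joining them. Write the stars at the ends of $z$ as $\{x,u,z\}$ and $\{x',u',z\}$. Then $\{x,u,x',u'\}$ is a circuit, and $z$ is the only other element of its closure.

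Fix lifts $\tilde u$ and $\tilde u'$. For either lift $\tilde x$ of $x$, there is a lift $\tilde x'$ with $\tilde x+\tilde u+\tilde x'+\tilde u'=0$. These four vectors form a circuit of $M$ whose span misses $e$. By chordality, the span contains another element of $E$. That element lies over $z$, so it equals $\tilde x+\tilde u$. Since there were two choices for $\tilde x$, the edge $z$ is doubled. This proves connectedness.

Now choose one lift of each edge. Call a vertex odd if the lifts of its three edges sum to $e$ rather than $0$. The number of odd vertices is even, because each edge lies in two stars. Every odd vertex lies on a doubled edge, since otherwise its three lifts and $e$ would form a flat that is a $4$-circuit. Changing the lift of a doubled edge changes the parity of both its ends. By connectedness, we can therefore arrange that no vertex is odd. The nine lifts then satisfy all the linear relations of $M^*(K_{3,3})$. They span a hyperplane missing $e$, and they are the only elements of $E$ in it.
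\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Let $\mathcal C$ be the class of chordal binary matroids with no Fano restriction, and let $M\in\mathcal C$. A Fano restriction of $\si(M/e)$ would give a rank four flat of $M$ that is not regular, contrary to Lemma~\ref{rankfour}. With Lemma~\ref{contract}, this shows $\si(M/e)\in\mathcal C$. Hence each simple minor of $M$ is a spanning restriction of some $M'=\si(M/X)\in\mathcal C$.

Suppose $M$ is not graphic. By Tutte's theorem \cite{Tutte}, it has a minor isomorphic to $F_7$, $F_7^*$, $M^*(K_5)$, or $M^*(K_{3,3})$. Lemma~\ref{rankfour} excludes the first two. In the third case, a vertex star of $K_5$ is a $4$-circuit of $M'$, so $M'$ contains the sum of two of its elements. Adding this element to $M^*(K_5)$ gives the bond matroid of the graph obtained by splitting that vertex into two adjacent vertices of degree three. That graph contains $K_{3,3}$.

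So in every case $M$ has an $M^*(K_{3,3})$ minor. By Lemma~\ref{rankfour}, some $\si(M/X)$ is isomorphic to $M^*(K_{3,3})$. Repeated use of Lemma~\ref{lift} finishes the proof.
\end{proof}

\subsection{A Nonlinear Syzygy for $M^*(K_{3,3})$}

The part of the bar complex used below is indexed by ordered direct sum decompositions of a matroid. Posets of such decompositions are studied by Piterman and Welker \cite{PW}.

\begin{prop}\label{K33}
Over every field, $\beta_{3,4}(\B{M^*(K_{3,3})})\neq0$.
\end{prop}

\begin{proof}
Let $\mathcal D$ be the summand of the bar complex with $F=E$ and $j=4$. A basis of $\mathcal D_m$ consists of the symbols $\delta=[F_1|\cdots|F_m]$ with $\sum\rk F_k=4$ and $\bigvee F_k=E$. The boundary $\partial\delta$ is the alternating sum of the symbols obtained by joining two adjacent flats. We construct a nonzero map $H_3(\mathcal D)\to H_1(K_{3,3};\kk)$.

For $m\geq2$, let $\tau(\delta)$ be the subgraph of $K_{3,3}$ formed by the edges lying in no $F_k$. We claim that it is a tree with at least one edge. Hyperplanes are complements of cycles, so if some $F_k$ has rank three, then $\tau(\delta)$ is a cycle with one edge removed. Otherwise each $F_k$ is an edge, a pair of disjoint edges, or a vertex star. Choose a basis of each $F_k$. Their union is the complement of a spanning tree. The center of each star among the $F_k$ is a leaf of this tree, and $\tau(\delta)$ is obtained by deleting these leaves, of which there are at most two. This proves the claim. Note also that $\tau(\delta')\subseteq\tau(\delta)$ whenever $m\geq 3$ and $\delta'$ occurs in $\partial\delta$.

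For each symbol $\delta\in\mathcal D_2$, choose a vertex $f_0(\delta)$ of $\tau(\delta)$, and extend $f_0$ linearly. For each symbol $\delta\in\mathcal D_3$, let $f_1(\delta)$ be the unique $1$-chain in the tree $\tau(\delta)$ with boundary $f_0(\partial\delta)$. For a symbol $\delta\in\mathcal D_4$, the chain $f_1(\partial\delta)$ is a cycle in the tree $\tau(\delta)$, so it is zero. Hence $f_1$ induces a map $H_3(\mathcal D)\to H_1(K_{3,3};\kk)$, for any choice of $f_0$.

Take a hexagon $C$ in $K_{3,3}$ with vertices $v_i$ and edges $e_i=v_iv_{i+1}$, where $i\in\mathbb Z/6$. Let $P$ be the complementary perfect matching. Put $\delta_i=[F_i|F'_i]$, where $F_i$ is the star of $v_i$ and $F'_i$ consists of the two edges of $P$ that miss $v_i$. Then $\tau(\delta_i)=C\setminus v_i$, so we may choose $f_0(\delta_i)=v_{i+3}$.

The set $B_i=P\cup e_i$ is a basis. Both $\delta_i$ and $\delta_{i+1}$ have the form $[\cl(X)|\cl(B_i\setminus X)]$ for nonempty proper subsets $X$ of $B_i$. If $X\subsetneq X'$ are two such subsets, the corresponding symbols differ by $\pm\partial[\cl(X)|\cl(X'\setminus X)|\cl(B_i\setminus X')]$. The poset of such subsets is connected. So $\delta_{i+1}-\delta_i=\partial\gamma_i$ for a combination $\gamma_i$ of symbols coming from ordered partitions of $B_i$. The trees of these symbols lie in the path $C\setminus e_i$. Thus $f_1(\gamma_i)$ is the chain in that path with boundary $v_{i+4}-v_{i+3}$, namely the oriented edge $e_{i+3}$. The cycle $\sum_i\gamma_i$ therefore maps to the class of $C$, which is nonzero.
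\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose $M$ is not chordal, and let $F$ be a flat that is a circuit with $|F|\geq4$. The quadratic relations of $\B{M|F}$ are spanned by the squares of the variables, but $\dim\B{M|F}<2^{|F|}$. So $\B{M|F}$ is not quadratic, and $\lambda(\B{M})=2$ by \eqref{flats}.

Suppose $M$ is chordal. For a circuit $C$ with $|C|\geq4$, choose $e\in\cl(C)\setminus C$. Then $e$ is the sum of a subset of $C$, and also the sum of the complementary subset. Each of these subsets forms a circuit with $e$. So $\B{M}$ is quadratic by Theorem~\ref{known}(a). If $M$ is not graphic, then Theorem~\ref{structure}, Proposition~\ref{K33}, and \eqref{flats} give $\lambda(\B{M})=3$. If $M=M(G)$, then $G$ is chordal. Case (3) is Theorem~\ref{count}, and case (4) is Theorem~\ref{known}(b),(c).

The implications (e) $\Rightarrow$ (a) $\Rightarrow$ (b) $\Rightarrow$ (c) are contained in Theorem~\ref{known}, and (c) $\Rightarrow$ (d) is trivial. In cases (1) and (2) we have $\rk M\geq3$, and in case (3) we have $\rk M\geq2n-1$. So $\lambda(\B{M})\leq(\rk M+3)/2$ in all three cases, which proves (d) $\Rightarrow$ (e).
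\end{proof}

\section{Examples and Open Problems}\label{examples}

\noindent We finish by proving parts (b) and (c) of Theorem~\ref{C}. The first relies on a family of Koszul algebras supplied by Lemma~\ref{nbc}.

\begin{prop}\label{projective}
If a set $E\subseteq PG(r-1,q)$ contains a hyperplane $H$ of $PG(r-1,q)$, then its graded M\"obius algebra is Koszul over every field.
\end{prop}

\begin{proof}
We use induction on $r$ and the notation of Section~\ref{supersolvable}. The algebra $R$ is Koszul by induction (it is $\kk$ when $r=1$), so we may assume $E\neq H$. Then $H$ is a modular hyperplane of the matroid. Let $X\subseteq H$ be a subspace, and let $L$ be a complement of $X$ in $H$. The map $F\mapsto F\vee X$ is a bijection from the subspaces of $L$ to the subspaces of $H$ containing $X$. So $\B{M|L}\to R/(0:y_X)$ is an isomorphism, and $R/(0:y_X)$ is a retract of $R$. Hence $y_XR$ has a linear resolution. By Lemma~\ref{nbc}, $\Tor_i^R(N,\kk)$ is concentrated in degree $i+1$. Now apply Lemma~\ref{inequality} to $Y=\kk$.
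\end{proof}

\begin{example}
Let $e_1,\dots,e_5$ be a basis of $\FF_2^5$. Let $E$ consist of the nonzero vectors in $\langle e_1,\dots,e_4\rangle$ and the six vectors
\[
e_5+\{0,\ e_1,\ e_3,\ e_2+e_3,\ e_4,\ e_1+e_2+e_4\}.
\]
Its graded M\"obius algebra is Koszul by Proposition~\ref{projective}. Given any total order on $E$, write $\ell=\{e_1,e_2,e_1+e_2\}$ as $\{h,h',h''\}$ with $h=\min\ell$. By construction, some plane of the matroid has the form $\ell\cup\{a,a'\}$ with $a+a'=h$, and we may assume $a\prec a'$. Then $C=\{h',h'',a,a'\}$ is a circuit and $a'\neq\min C$. The only $3$-circuit through two points of $C\setminus a'$ is $\ell$, and $h\prec h',h''$. So this matroid is not strongly T-chordal, which proves Theorem~\ref{C}(b).
\end{example}

\begin{example}
Let $M$ be the rank three matroid on $\{1,\dots,9\}$ with lines
\[
1356,\ \ 2378,\ \ 124,\ \ 179,\ \ 269,\ \ 349,\ \ 458,\ \ 467,\ \ 18,\ \ 25,\ \ 57,\ \ 59,\ \ 68,\ \ 89 .
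\]
Each pair of points lies on exactly one of these. Use the order $1\succ2\succ\dots\succ9$, and call a pair leading if it consists of the two $\succ$-largest points of its line. If $\{u,v\}$ is not leading, there is a circuit $\{u,v,w\}$ with $w\succ\min(u,v)$. The leading pairs are
\[
12,\ \ 13,\ \ 23,\ \ 34,\ \ 25,\ \ 45,\ \ 26,\ \ 46,\ \ 17,\ \ 57,\ \ 18,\ \ 68,\ \ 59,\ \ 89,
\]
and $123$ is the only triangle in the graph that they form. If $C$ is a $4$-circuit and $i\in C\setminus\min C$, then $C\setminus i\neq123$, so $C\setminus i$ contains a pair that is not leading. Hence $M$ is strongly T-chordal.

A modular line would have to meet $89$. Among the lines that do, $2378$ misses $59$; each of $269$, $349$, $458$, $59$ misses $18$; and each of $179$, $18$, $68$, $89$ misses $25$. So $M$ has no modular line and is not supersolvable. This proves Theorem~\ref{C}(c).
\end{example}

The matroids in Theorem~\ref{C}(a) have a line with at least four points, and their Koszulness is decided at the fourth step of the resolution. This suggests two questions.

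\begin{prob}
Can the Koszul property of $\B{M}$ depend on the field when $M$ is binary?
\end{prob}

\begin{prob}
If $M$ is supersolvable and $\lambda(\B{M})\geq\rk M$, must $\B{M}$ be Koszul?
\end{prob}

\end{document}
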